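\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1:}\ }
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[GMC in the Wiener space up to the critical point]
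{Gaussian multiplicative chaos in the Wiener space up to the critical point:
construction, exact volume decay and the left tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazaes, Lammers and Mukherjee constructed a Gaussian multiplicative chaos
$\mu_\gamma$ on the space $\Omega$ of Brownian paths in $d\ge3$, for $\gamma$
below a critical value $\gamma_c$. We construct it at $\gamma_c$ as well, with a
rate of convergence, and so obtain the exact range of existence $(0,\gamma_c]$.
Throughout this range we show that the pointwise and the uniform H\"older
exponent coincide, and equal the exponent of the Wiener measure. Throughout the
same range we prove that
\[
\log\bE[\mu_\gamma(\Omega)^{-q}]\sim\gamma\fD\,q^{3/2},\qquad
\log\bP\big(\mu_\gamma(\Omega)<\e^{-t}\big)\sim-\frac{4\,t^3}{27\gamma^2\fD^2}
\]
as $q,t\to\infty$, where $\fD$ is a variational constant depending only on the
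mollifier. At $\gamma_c$, the total mass has a finite moment of order $r\in\R$
exactly when $r<1+2/d$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the limit $\mu_\gamma$, as $T\to\infty$, of the
random measures
\begin{equation}\label{def}
\begin{aligned}
\mu_{\gamma,T}(\d\omega)&=\exp\Big(\gamma H_T(\omega)
 -\frac{\gamma^2}2\bE[H_T(\omega)^2]\Big)\P_0(\d\omega),\\
H_T(\omega)&=\int_0^T\!\!\int_{\R^d}\phi(\omega_s-y)\dot B(s,y)\,\d y\,\d s .
\end{aligned}
\end{equation}
In this formula $d\ge3$, $\P_0$ is the Wiener measure on
$\Omega=C([0,\infty);\R^d)$, $\phi$ is a mollifier, and $\dot B$ is a space-time
white noise under $\bP$. Mukherjee, Shamov and Zeitouni \cite{MSZ} showed that
there is $\gamma_c\in(0,\infty)$ such that the martingale $\mu_{\gamma,T}(\Omega)$
is uniformly integrable for $\gamma<\gamma_c$ and tends to zero for
$\gamma>\gamma_c$.

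For $\gamma<\gamma_c$, Bazaes, Lammers and Mukherjee \cite{BLM} proved three
theorems. The first constructs $\mu_\gamma$, shows that it lives on thick paths
and characterizes it. The second bounds the mass of a centered $\eps$-ball from
below by $\e^{-C_2/\eps^2}$, and that of all $\eps$-balls from above by
$\e^{-C_1/\eps^2}$, with $C_1<C_2$. The third gives $\mu_\gamma(\Omega)$ some
moment of order larger than one and some negative moment. Each leaves a question.
\begin{itemize}
\item Is there a non-trivial chaos at $\gamma=\gamma_c$?
\item What are the true H\"older exponents? It is suggested in \cite{BLM} that the
gap between $C_1$ and $C_2$ cannot be closed.
\item Which moments are finite, and how small can the total mass be? Finiteness of
all negative moments beyond the $L^2$ region is posed as an open problem in
\cite{BLM}.
\end{itemize}

We answer the first two questions and determine the left tail of the total mass.
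Theorem \ref{thm1} constructs $\mu_{\gamma_c}$, with no further renormalization,
and gives a logarithmic rate of convergence. Theorem \ref{thm2} shows that the two
H\"older exponents are equal and do not depend on $\gamma$. Theorem \ref{thm3}
gives the exact logarithmic asymptotics of the negative moments and of the left
tail, and identifies the finite moments at $\gamma_c$. All three theorems cover
the whole interval $(0,\gamma_c]$.

Two of these phenomena have close precedents. For polymers on $\Z^d$, weak
disorder at the critical point and the critical moment exponent $1+2/d$ are
theorems of Junk and Lacoin \cite{JL1,JL2,JL3}. Our contribution there is a proof
for the model \eqref{def}, which those papers do not cover. Secondly, the mere
finiteness of negative moments follows quickly from Ehrhard's inequality, by the
method of Paouris and Valettas \cite{PV}; see also Chen \cite{C}, and Liu and Xie
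\cite{LX} for polymers and chaos. That method bounds the $q$-th negative moment by
$\e^{Cq^2}$ and the left tail by $\e^{-ct^2}$. Theorem \ref{thm3} shows that the
true exponents are $3/2$ and $3$, and finds the constants. We know of no earlier
result of this kind for $\mu_\gamma$, even at small $\gamma$.

The picture differs from that of log-correlated chaos in finite dimensions. There
the naive limit vanishes at the critical point, the two H\"older exponents are
distinct, and a constant Gaussian mode in the field makes the left tail at least
as heavy as a lognormal one.

\subsection{The model and notation.}
We fix $d\ge3$ and a smooth, non-negative, radial, compactly supported $\phi$ with
$\int\phi=1$. We write $G_t$ for the heat kernel and set
\[
p=1+\frac2d,\qquad V=\phi\star\phi,\qquad \phi_\omega(s,y)=\phi(\omega_s-y),\qquad
\cE_T(\omega)=\e^{\gamma H_T(\omega)-\gamma^2TV(0)/2}.
\]
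All random fields are taken jointly measurable. The noise up to time $T$ generates
$\cF_T$, its space-time shifts are $\theta_{t,x}$, and $\|\cdot\|_r$ is the norm of
$L^r(\bP)$. For every continuous $f:[0,\infty)\to\R^d$, the field
$\dot B(s,y+f(s))$ is again a white noise. This gives the \emph{shear invariance}
\begin{equation}\label{shear}
(\cE_T(\omega+f))_{T,\omega}\overset{\rm law}=(\cE_T(\omega))_{T,\omega}.
\end{equation}

For a finite measure $\alpha$ on $\R^d$, let
\[
Z^\alpha_t(\d y)=\int\alpha(\d x)\,\E_x[\cE_t;\omega_t\in\d y],\qquad
W_t^\alpha=Z_t^\alpha(\R^d),\qquad W^\alpha=W^\alpha_\infty=\lim_tW_t^\alpha .
\]
We drop $\alpha$ when it is $\delta_0$, so that $W_T=\mu_{\gamma,T}(\Omega)$. We put
$W(t,x)=W\circ\theta_{t,x}$ and $m_t(r)=\bE[W_t^r]$. The process $Z^\alpha$ is strong
Markov and linear in $\alpha$. Under uniform integrability,
$W^\alpha=\int W(t,x)Z_t^\alpha(\d x)$. The density of $Z_t^{\delta_x}$ is
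$G_t(y-x)U_t(x,y)$, where $U_t(x,y)$ is the average of $\cE_t$ over the Brownian
bridge from $x$ to $y$. By \eqref{shear}, $U_t$ is a stationary field.

The word \emph{cube} refers to the sets $Q_z=z+[0,1)^d$, $z\in\Z^d$, and $|\alpha|_r$
is the $\ell^r$ norm of $(\alpha(Q_z))_z$. We identify a measure with its density.
Minkowski's inequality gives
\begin{equation}\label{mink}
\|W_t^\alpha\|_r\le|\alpha|_1\|W_t\|_r\qquad(r\ge1).
\end{equation}
We often use the von Bahr--Esseen inequality for martingale differences $D_j$:
\begin{equation}\label{vbe}
\bE\Big|\sum_jD_j\Big|^r\le2\sum_j\bE|D_j|^r\qquad(1\le r\le2).
\end{equation}
Constants $c,C>0$ may change from line to line.

\section{Main results.}

\subsection{Existence up to the critical point.}

\begin{theorem}\label{thm1}
For every $\gamma\in(0,\gamma_c]$ the martingale $(W_T)$ is uniformly integrable,
and the following statements hold.
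\begin{itemize}
\item \textup{(Existence)} Almost surely, $\mu_{\gamma,T}$ converges weakly to a
measure $\mu_\gamma$. If $\P_0(A)>0$, then $\mu_\gamma(A)>0$ almost surely.
\item \textup{(Thick paths)} Almost surely, $H_T(\omega)/(TV(0))\to\gamma$ for
$\mu_\gamma$-almost every $\omega$. In particular $\mu_\gamma$ is singular with
respect to $\P_0$.
\item \textup{(Characterization)} $\mu_\gamma$ is the only $\dot B$-measurable
random measure such that, for all measurable $F\ge0$,
\[
\bE\int F(\dot B,\omega)\,\mu_\gamma(\d\omega)
=\bE\,\E_0[F(\dot B+\gamma\phi_\omega,\omega)].
\]
\item \textup{(Rate)} For $1<r<p$ and $0<\beta<1/p$ there is $C$, independent of
$\gamma$, such that for all Borel $A\subset\Omega$ and $T\ge2$,
\begin{equation}\label{rate}
\|\mu_\gamma(A)-\mu_{\gamma,T}(A)\|_r\le C(\log T)^{-\beta}.
\end{equation}
\end{itemize}
\end{theorem}

The range is optimal, since the limit is zero for $\gamma>\gamma_c$.

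\subsection{Volume decay and H\"older exponents.}
As in \cite{BLM}, take a weight $w:(0,\infty)\to(0,\infty]$ with
$w(t)\ge c_w(1\vee t)$ for some $c_w>0$. Set
\[
\|\omega\|_w=\sup_{t>0}\frac{|\omega_t|}{w(t)},\qquad
B_\eps=\{\|\omega\|_w<\eps\},\qquad
\widehat\mu_\gamma=\frac{\mu_\gamma}{\mu_\gamma(\Omega)}.
\]
For continuous $w$, Li's small ball formula, recalled in \cite[Section 4]{BLM}, reads
\begin{equation}\label{li}
\lim_{\eps\downarrow0}\eps^2\log\P_0(B_\eps)
=-\frac12j_{\frac{d-2}2}^2\int_0^\infty\frac{\d t}{w(t)^2},
\end{equation}
where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.

\begin{theorem}[Exact volume decay]\label{thm2}
Let $\gamma\in(0,\gamma_c]$. Almost surely, as $\eps\downarrow0$, both
\[
\log\widehat\mu_\gamma(B_\eps)\qquad\text{and}\qquad
\sup_{\eta\in\Omega}\log\widehat\mu_\gamma(\eta+B_\eps)
\]
are equal to $\log\P_0(B_\eps)+o(\eps^{-2})$.
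\end{theorem}

Hence the best constants in \cite[Theorem 2.2]{BLM} satisfy $C_1=C_2$, and their
common value is the Wiener constant in \eqref{li}. In \cite{BLM} this agreement
was obtained only in the limit $\gamma\to0$.

\subsection{Moments and the left tail of $\mu_\gamma(\Omega)$.}
Let $\nu$ be a probability measure on absolutely continuous paths
$f:[0,\infty)\to\R^d$ with $f(0)=0$, and let $\nu_s$ be the law of $f(s)$. Define
its energy and its self-overlap by
\begin{gather*}
K(\nu)=\frac12\int\!\!\int_0^\infty|\dot f(s)|^2\d s\,\nu(\d f),\\
R(\nu)=\int_0^\infty\|\phi\star\nu_s\|_{L^2}^2\,\d s
=\iint\!\int_0^\infty V(f(s)-g(s))\,\d s\,\nu(\d f)\nu(\d g).
\end{gather*}
The constant that governs the left tail is
\begin{equation}\label{defD}
\fD=\inf\Big\{\sqrt{2K(\nu)R(\nu)}:\ K(\nu)<\infty,\ R(\nu)<\infty\Big\}.
\end{equation}
Lemma \ref{lemD} shows that $0<\fD<\infty$.

\begin{theorem}[Positive and negative moments]\label{thm3}
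Let $\gamma\in(0,\gamma_c]$.
\begin{itemize}
\item $\bE[\mu_\gamma(\Omega)^r]<\infty$ for all real
$r<1+\frac2d(\gamma_c/\gamma)^2$. At the critical point,
$\bP(\mu_{\gamma_c}(\Omega)>u)\le Cu^{-p}$ and $\bE[\mu_{\gamma_c}(\Omega)^p]=\infty$.
\item We have
\begin{align}
\lim_{q\to\infty}q^{-3/2}\log\bE[\mu_\gamma(\Omega)^{-q}]&=\gamma\fD,\label{neg}\\
\lim_{t\to\infty}t^{-3}\log\bP\big(\mu_\gamma(\Omega)<\e^{-t}\big)
&=-\frac4{27\gamma^2\fD^2}.\label{left}
\end{align}
\end{itemize}
\end{theorem}

\begin{remark}\label{remfinite}
The proof also gives \eqref{neg} and \eqref{left} for $\mu_{\gamma,T}(\Omega)$, for
every $\gamma>0$ and $0<T<\infty$. This variable has the one-point law of the
mollified stochastic heat equation with constant initial data. For the
one-dimensional equation with white noise the exponent is $5/2$, and the constant
for that initial condition was obtained by Pu \cite{Pu}.
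\end{remark}

\begin{remark}
We have no closed formula for $\fD$, and we do not claim that \eqref{rate} is
optimal. Unlike parts of \cite{BLM}, our arguments need the noise to be Gaussian.
\end{remark}

\subsection{Ideas of the proofs and relation to earlier work.}\leavevmode

\noindent\emph{Step 1 (Beyond the $L^2$ threshold).} We first need that $\gamma_c$
exceeds the $L^2$ threshold. This is stated in a footnote of \cite{BLM}, but we
know proofs only for random walks, due to Birkner and Sun \cite{BS1,BS2} and Berger
and Toninelli \cite{BT}. We therefore give one. It follows their scheme of
size-biasing \cite{B}, fractional moments, coarse graining and a change of measure
based on a quadratic statistic (see also \cite{GLT}). It\^o calculus replaces the
renewal estimates.

\smallskip\noindent\emph{Step 2 (The critical point).} If $\bE|Z_k|_s^s$ is
unbounded, then $W_t$ is unlikely to move unless some cube acquires mass of order
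one (Lemma \ref{loc}). Used for $s<p$ and for $s=2$, this one estimate gives uniform
integrability at $\gamma_c$. The strategy of comparing the total mass with its
localized part, and then using supermultiplicativity, is that of
\cite{JL1,JL2,JL3}. The rate comes from an inequality between the critical moment
$m_n(p)$ and the influence of the noise after time $n$. On the lattice, related
logarithmic bounds for the critical moment are proved in \cite{JL4}.

\smallskip\noindent\emph{Step 3 (Volume decay).} We use the H\"older and Anderson
inequalities as in \cite{BLM}, but cut paths at time $\delta\eps^{-2}$ with $\delta$
small. We control the mass after this time well enough to let the H\"older
conjugate exponent tend to one.

\smallskip\noindent\emph{Step 4 (The left tail).} Adding a random drift with law
$\nu$ to the path costs $K(\nu)$ and leaves a Gaussian term of variance at most
$\gamma^2R(\nu)$. This produces $\fD$, and convex duality shows that nothing is
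lost. The difficulty is the infinite time horizon, over which Jensen's inequality
has infinite cost. We send the paths into a fan of tubes that stay disjoint for
stretched exponential times. By \eqref{rate}, the average of the logarithms of their
masses fluctuates by $o(q^{-1/4})$. Ehrhard's inequality turns this into the required
exponential bound. Disjoint tubes were used for the left tail of the stochastic heat
flow by Nakashima \cite{N}.

\smallskip\noindent\textbf{Organization of the article:} Sections \ref{s3},
\ref{s4} and \ref{s5} prove Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, in
this order.

\section{Proof of Theorem \ref{thm1}.}\label{s3}

\subsection{Convexity and martingale estimates.}
Call a real random variable \emph{convex} if it is a limit in probability of
convex functions of finitely many independent standard Gaussians. This class is
closed under limits in probability. Let $\Phi$ be the standard normal distribution
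function. The next lemma is the argument of \cite{PV}.

\begin{lemma}\label{ehr}
Let $F$ be convex, $a<b$ and $u<v$. If $\bP(F\le a)<\Phi(u)$ and $\bP(F<b)>\Phi(v)$,
then $\bP(F<a-x(b-a))\le\Phi(u-x(v-u))$ for all $x>0$.
\end{lemma}
\begin{proof}
Ehrhard's inequality \cite{Eh} says that $\Phi^{-1}$ of the Gaussian measure is
concave under Minkowski combinations of convex sets. So for a convex function $F$ of
a Gaussian vector, $y\mapsto\Phi^{-1}(\bP(F\le y))$ is concave, and the claim
follows. By the Portmanteau theorem, the hypotheses hold eventually along an
approximating sequence and the conclusion passes to the limit.
\end{proof}

Let $(f_i)$ be an orthonormal basis of $L^2([0,T]\times\R^d)$. Then
\begin{equation}\label{approx}
\bE[\mu_{\gamma,T}(A)\,|\,\dot B(f_i),i\le n]
=\E_0\Big[\exp\sum_{i\le n}\Big(\gamma\langle f_i,\phi_\omega\rangle\dot B(f_i)
-\tfrac{\gamma^2}2\langle f_i,\phi_\omega\rangle^2\Big);A\Big]
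\end{equation}
is log-convex in $(\dot B(f_i))_{i\le n}$. Thus $\log\mu_{\gamma,T}(A)$ is convex if
$\P_0(A)>0$.

\begin{lemma}\label{negmom}
Suppose that $(W_T)$ is uniformly integrable. For all $a,q>0$,
\[
\sup\big\{\bE[\mu_{\gamma,T}(A)^{-q}]:\ T\ge0,\ \P_0(A)\ge a\big\}<\infty .
\]
The same bound holds for the limits as $T\to\infty$. In particular $W>0$ almost
surely.
\end{lemma}
\begin{proof}
The variables $\mu_{\gamma,T}(A)\le W_T$ are uniformly integrable, with means in
$[a,1]$. So there is $\eta\in(0,1/2)$ such that each of them exceeds $a/2$ with
probability larger than $2\eta$. Each is below $2/\eta$ with probability larger than
$1-\eta$. Lemma \ref{ehr} gives a uniform Gaussian bound on the left tail of their
logarithms. Fatou's lemma handles the limits.
\end{proof}

In the next two lemmas the constants are uniform over $\gamma\le\gamma_c+1$ and
$r\in[1,2]$.

\begin{lemma}\label{harn}
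\textup{(a)} If $(W_T)$ is uniformly integrable, then
$\|\esssup_{x\in Q_z}W(t,x)\|_r\le C\|W\|_r$.

\textup{(b)} Let $n\in\N$, and let $F(\alpha)$ be $W_n^\alpha$, $|Z_n^\alpha|_r$ or
$\max_{1\le k\le n}|Z_k^\alpha|_\infty$. There is $c_0>0$, independent of $n$, such
that $\bE[F(\nu)^r]\ge c_0\bE[F(\delta_0)^r]$ for every probability measure $\nu$
carried by one cube.
\end{lemma}
\begin{proof}
For a fixed path $\omega$, evaluate $H_1$ at the path
$s\mapsto\omega_s+(1-s)x+sy$. This is a Gaussian field in $(x,y)$ with variance
$V(0)$, and its canonical distance is at most $C(|x-x'|+|y-y'|)$. Dudley's bound and
Gaussian concentration control the exponential moments of its supremum over
$Q_z\times Q_{z'}$, uniformly in $\omega,z,z'$. Averaging over the bridge gives
\begin{equation}\label{supU}
\Big\|\sup_{Q_z\times Q_{z'}}U_1\Big\|_2\le C.
\end{equation}
Part (a) follows from $W(0,x)=\int G_1(y-x)U_1(x,y)W(1,y)\d y$, Minkowski's
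inequality and independence.

For (b), write $F(\alpha)=\widetilde F(Z_1^\alpha)$. The random functional
$\widetilde F$ is monotone, sublinear and independent of $\cF_1$, and its law is
invariant under $\Z^d$-translations. By Jensen's inequality,
\[
\|F(\nu)\|_r\ge\|\widetilde F(\nu\star G_1)\|_r\ge c\|\widetilde F(\1_{Q_0})\|_r .
\]
On the other hand, \eqref{supU} gives
\[
\|F(\delta_0)\|_r\le\sum_z\Big\|\sup_{Q_z}G_1U_1(0,\cdot)\Big\|_r
\|\widetilde F(\1_{Q_z})\|_r\le C\|\widetilde F(\1_{Q_0})\|_r .\qedhere
\]
\end{proof}

\begin{lemma}\label{window}
Let $n\in\N$ and let $v\ge0$ be a deterministic function with
$\langle\alpha\star G_n,v\rangle<\infty$. Put
$v_k(x)=\langle Z_{n-k}^{\delta_x},v\rangle\circ\theta_{k,0}$. Then
\begin{equation}\label{win}
\bE|\langle Z_n^\alpha-\alpha\star G_n,v\rangle|^r
\le C\sum_{k=1}^n\int(\alpha\star G_{k+1})(x)^r\,\bE[v_k(x)^r]\,\d x .
\end{equation}
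In particular,
\begin{equation}\label{win1}
\bE\big|W_n^\alpha-|\alpha|_1\big|^r
\le Cm_n(r)\sum_{k=1}^n\min\big\{|\alpha|_r^r,\ k^{-d(r-1)/2}|\alpha|_1^r\big\}.
\end{equation}
\end{lemma}
\begin{proof}
The covariance of $U_1(x,y)$ and $U_1(x',y')$ is the average of
$\exp(\gamma^2\int_0^1V(\omega_s-\omega'_s)\d s)-1$ over two independent bridges. As
$V(z)\le C\e^{-|z|}$, it is at most $C\e^{-|y-y'|+|x-y|+|x'-y'|}$. Also
$G_1(x)\e^{|x|}\le CG_2(x)$. With $g=(\alpha\star G_2)v$, we obtain
\[
\operatorname{Var}\langle Z_1^\alpha,v\rangle
\le C\iint g(y)g(y')\e^{-|y-y'|}\d y\,\d y'\le C|g|_2^2\le C|g|_r^2\le C\|g\|_{L^r}^2 .
\]
This proves \eqref{win} for $n=1$. In general, reveal the noise backwards in time.
The variables
$\langle\alpha\star G_{k-1},v_{k-1}\rangle-\langle\alpha\star G_k,v_k\rangle$, for
$k=n,\dots,1$, are then martingale differences. Apply the case $n=1$ to each of
them, conditionally on $v_k$, and use \eqref{vbe}. For \eqref{win1}, take $v=1$ and
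note that $\|\alpha\star G_{k+1}\|_{L^r}$ is bounded by both $C|\alpha|_r$ and
$|\alpha|_1\|G_{k+1}\|_{L^r}$.
\end{proof}

\subsection{The second moment at $\gamma_c$.}

\begin{prop}\label{L2}
For $\gamma=\gamma_c$, the second moment $m_t(2)$ grows exponentially in $t$.
\end{prop}

Let $\omega,\omega'$ be independent Brownian motions, with filtration $(\cG_t)$.
The difference $X=\omega-\omega'$ has generator $\Delta$, and
$m_t(2)=\E_0^{\otimes2}\exp(\gamma^2\int_0^tV(X_s)\d s)$. Let $\gamma_2^{-2}$ be the
top eigenvalue of the compact operator $\sqrt V(-\Delta)^{-1}\sqrt V$, and let
$\varphi\ge0$ be its radial eigenfunction. If $\gamma>\gamma_2$, the
Birman--Schwinger principle shows that $\Delta+\gamma^2V$ has a positive eigenvalue
with a bounded positive eigenfunction. Then $m_t(2)$ grows exponentially. So we have
to prove that $\gamma_c>\gamma_2$.

Fix a closed centered ball $D$ containing the support of $V$. A multiple $h$ of
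$(-\Delta)^{-1}\sqrt V\varphi$ is smooth, positive and radial, and satisfies
\[
\Delta h+\gamma_2^2Vh=0,\qquad h(x)=|x|^{2-d}\quad\text{for }x\notin D .
\]
Let $\P^h$ have density $h(X_t)h(X_0)^{-1}\exp(\gamma_2^2\int_0^tV(X_s)\d s)$ on
$\cG_t$, and put $b=\nabla\log h$. Under $\P^h$,
\[
\d\omega=b(X)\d t+\d\xi,\qquad\d\omega'=-b(X)\d t+\d\xi',
\]
with independent Brownian motions $\xi,\xi'$. The generator of $X$ becomes
$\cL=\Delta+2b\cdot\nabla$, which is symmetric for the measure
$\mathsf m=h^2\d x$. Outside $D$,
\begin{equation}\label{radial}
\cL|x|=(3-d)/|x|\le0,\qquad\cL|x|^2=8-2d .
\end{equation}
In particular $X$ is recurrent under $\P^h$. The next lemma says that a visit of $X$
to $D$ can be detected from $\omega$ alone.

\begin{lemma}\label{test}
For every $\eta>0$ there are $L\ge1$ and an event $A$, determined by the increments
of $\omega$ on $[0,2L]$, with the following properties. First, $\P_0(A)\le\eta$.
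Second, for every starting point and every stopping time $\tau$, we have
$\P^h(A^c|\cG_\tau)\le\eta$ on $\{\tau\le L,\ X_\tau\in D\}$.
\end{lemma}
\begin{proof}
Let $\zeta(x)=(1+|x|)^{-2}$, so that $\mathsf m(\zeta)<\infty$, and let
$N_t=\int_0^t\zeta(X_s)\d s$.

\step1 We show that for every $u>0$,
\begin{equation}\label{occ}
\limsup_{L\to\infty}\sup_{x\in D}\P^h_x(N_L\le u\sqrt L)\le
\begin{cases}Cu,&d=3,\\0,&d\ge4.\end{cases}
\end{equation}
Let $\chi\ge0$ be smooth and equal to $|x|$ outside $D$, and let $M$ be the
martingale part of $\chi(X)$. By \eqref{radial},
\[
(d-3)\int_0^t\frac{\d s}{1+|X_s|}\le C+CN_t+M_t,\qquad
2t-CN_t\le\langle M\rangle_t\le Ct .
\]
On the event in \eqref{occ}, and for large $L$, we thus have
$\langle M\rangle_L\ge L$ and $\min_{t\le L}M_t\ge-C-Cu\sqrt L$. Time change and the
reflection principle give the claim for $d=3$.

If $d\ge4$, then $\cL|x|^2\le C\zeta$. Until $N_t$ exceeds $u\sqrt L$, the process
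$|X_t|^2$ is therefore dominated by a non-negative local martingale started at
$C+Cu\sqrt L$. So on the event in \eqref{occ}, $\max_{t\le L}|X_t|=O(L^{1/4})$ in
probability. There the integral above is at least of order $L^{3/4}$ at $t=L$, while
its upper bound is $O(\sqrt L)$ in probability. The probability of the event must
therefore tend to zero.

\step2 For $a>0$, define the vector field
\[
u_a=\frac ba-\frac1{ah}(a-\Delta-\gamma_2^2V)^{-1}(\gamma_2^2h\nabla V).
\]
The resolvent exists because $\Delta+\gamma_2^2V\le0$. It acts on a smooth compactly
supported function, so the second term decays exponentially, together with its
derivatives. Thus $|u_a|^2+|\nabla u_a|\le C_a\zeta$. From
$h\cL u=(\Delta+\gamma_2^2V)(hu)$ and
$(\Delta+\gamma_2^2V)\nabla h=-\gamma_2^2h\nabla V$ we get $(a-\cL)u_a=b$.

The function $f_a=b\cdot u_a+\operatorname{div}u_a$ is radial, and
$|f_a|\le C_a\zeta$. Integration by parts gives
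\[
-\mathsf m(f_a)=\mathsf m(b\cdot u_a)=\mathsf m(a|u_a|^2+|\nabla u_a|^2)>0 .
\]
By Cauchy--Schwarz, every test field $v$ satisfies
$\mathsf m(b\cdot v)^2\le\mathsf m(b\cdot u_a)\,\mathsf m(a|v|^2+|\nabla v|^2)$.
In $d=3$, take $v(x)=\psi(\sqrt a|x|)x/|x|$ with a bump function $\psi\ge0$ on
$(1,2)$. For small $a$, the left side is a positive constant and the last factor is
$C\sqrt a$. Hence $\mathsf m(b\cdot u_a)\ge ca^{-1/2}$ for small $a$. Setting
$a_i=4^{-i}$, we conclude that
\begin{equation}\label{ck}
c_k:=-\sum_{i=1}^k\sqrt{a_i}\,\frac{\mathsf m(f_{a_i})}{\mathsf m(\zeta)}>0,
\qquad\text{and}\quad c_k\ge ck\quad\text{if }d=3 .
\end{equation}

\step3 Given $k\in\N$ and $\Lambda>0$, set
\begin{gather*}
Y_t^i=\int_0^t\e^{-a_i(t-s)}\d\omega_s,\qquad Y=\sum_{i\le k}\sqrt{a_i}\,Y^i,\qquad
S_t=\int_0^tY_s\cdot\d\omega_s,\\
A=\Big\{\max_{t\le2L}|S_t|\ge\Lambda\sqrt{kL}\Big\}\cup
\Big\{\max_{i\le k,\,t\le2L}|Y_t^i|\ge\log L\Big\}.
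\end{gather*}
We have $\E_0|Y_t|^2\le d\sum_{i,j}\sqrt{a_ia_j}/(a_i+a_j)\le Ck$. Under $\P_0$ each
$Y^i$ is an Ornstein--Uhlenbeck process, with maximum of order $\sqrt{\log L}$. So
Doob's inequality gives $\P_0(A)\le C\Lambda^{-2}+o(1)$ as $L\to\infty$.

Now work under $\P^h(\cdot|\cG_\tau)$, and let $N=N_{\tau+L}-N_\tau$. The integrals
below run over $[\tau,\tau+L]$. Call a term $\rho$ \emph{negligible} if, for each
$\delta>0$, the probability of $A^c\cap\{|\rho|>\delta N\}$ tends to zero as
$L\to\infty$, uniformly in the past. By \eqref{occ}, $N\ge L^{1/4}$ with probability
tending to one. So terms that are $O(\log L)$ on $A^c$ are negligible. By the
exponential martingale inequality, so are continuous martingales whose bracket is at
most $C_k(\log L)^2(1+N)$ on $A^c$.

It\^o's formula gives
\[
\d\big(Y^i\cdot u_{a_i}(X)\big)=\big(f_{a_i}(X)-Y^i\cdot b(X)\big)\d t+\d M^i,\qquad
\d\langle M^i\rangle\le C_k(1+|Y^i|^2)\zeta(X)\d t .
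\]
By the ratio ergodic theorem for recurrent diffusions \cite[Chapter X.3]{RY},
$N^{-1}\int f_{a_i}(X)\d t$ tends to $\mathsf m(f_{a_i})/\mathsf m(\zeta)$. This
convergence in probability is uniform over starting points in $D$, because the exit
time of $D$ is tight and all points of $\partial D$ are equivalent under rotations.
Hence $\int Y\cdot b(X)\d t+c_kN$ is negligible.

Next write $Y=Y'+Y''$, where
$Y'_t=\sum_i\sqrt{a_i}\int_\tau^t\e^{-a_i(t-s)}\d\xi_s$. The process $Y''$ comes from
the values $Y_\tau^i$ and from the drift. Since $|b|^2\le C\zeta$, Young's inequality
gives $\int|Y''|^2\d t\le C_k((\log L)^2+N)$ on $A^c$. Therefore
\[
S_{\tau+L}-S_\tau=\int Y'\cdot\d\xi-c_kN+\text{negligible terms},
\]
and the integral has variance at most $CkL$. It follows that
\[
\P^h(A^c|\cG_\tau)\le\P^h\big(c_kN\le6\Lambda\sqrt{kL}\,\big|\,\cG_\tau\big)
+C\Lambda^{-2}+o(1)\le C\Lambda k^{-1/2}+C\Lambda^{-2}+o(1),
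\]
by \eqref{occ} and \eqref{ck}. Choose $\Lambda$, then $k$, then $L$ large.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{L2}]
Let $\mathcal Z(\omega)=\E_0'\exp(\gamma^2\int_0^\infty V(X_s)\d s)$, where $\E'_0$
averages over $\omega'$. Jensen's inequality for the probability measure
$\cE_T(\omega)\d\bP$ gives
\[
\bE[W_T^{11/6}]=\E_0\bE[\cE_TW_T^{5/6}]\le\E_0[\mathcal Z^{5/6}].
\]
It suffices to show that the right side is finite for some $\gamma>\gamma_2$. Take
$L$ and $A$ from Lemma \ref{test}, with $\eta<1$ to be chosen. Then take
$\gamma>\gamma_2$ with $\exp(2L(\gamma^2-\gamma_2^2)V(0))\le2$.

Put $\tau_1=0$, $J_i=\lfloor\tau_i/L\rfloor$ and
$\tau_{i+1}=\inf\{t\ge(J_i+2)L:X_t\in D\}$. Then $V(X_t)=0$ outside the intervals
$[\tau_i,(J_i+2)L]$. Under $\P_0^{\otimes2}$ only finitely many $\tau_i$ are finite.
So $\mathcal Z=\sum_{\mathbf j}\mathcal Z_{\mathbf j}$, where for
$\mathbf j=(j_1,\dots,j_n)$ the term $\mathcal Z_{\mathbf j}$ is the contribution of
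$\{(J_1,\dots,J_n)=\mathbf j,\ \tau_{n+1}=\infty\}$.

Let $g_j(\omega)=\eta^{1/5}$ if $A$ occurs for the increments on $[jL,(j+2)L]$, and
$g_j=1$ otherwise. Define
\[
g_{\mathbf j}=\prod_{i<n}g_{j_i},\qquad
e(\mathbf j)=\E^h[g_{\mathbf j};(J_1,\dots,J_n)=\mathbf j].
\]
The factors of $g_{\mathbf j}$ are independent under $\P_0$, so
$\E_0[g_{\mathbf j}^{-5}]\le2^n$. Changing measure at time $\tau_n$ and using the
choice of $\gamma$, we find
$\E_0[g_{\mathbf j}\mathcal Z_{\mathbf j}]\le C_L2^ne(\mathbf j)$. By H\"older's
inequality,
\begin{equation}\label{frac}
\E_0[\mathcal Z^{5/6}]\le\sum_{\mathbf j}\E_0[g_{\mathbf j}^{-5}]^{1/6}
\E_0[g_{\mathbf j}\mathcal Z_{\mathbf j}]^{5/6}
\le C_L\sum_n2^n\sum_{j_1,\dots,j_n}e(\mathbf j)^{5/6}.
\end{equation}

Fix $\mathbf j$ with $e(\mathbf j)>0$, and write
$e(\mathbf j,j_n+k)=e(\mathbf j)q_k$. Conditioning on $\cG_{\tau_n}$, Lemma
\ref{test} gives $\sum_kq_k\le2\eta^{1/5}$. By \eqref{radial}, the conditional mean
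of $|X|$ at time $(j_n+2)L$ is at most $C\sqrt L$. Also by \eqref{radial} and
comparison with a one-dimensional Brownian motion, the process started at $x$ avoids
$D$ for a time $t$ with probability at most $C|x|/\sqrt t$. Hence
$\sum_{k\ge l}q_k\le Cl^{-1/2}$, with $C$ independent of $L$ and $\eta$. H\"older's
inequality on dyadic blocks now yields
\[
\sum_kq_k^{5/6}\le\sum_{i\ge0}2^{i/6}\min\{2\eta^{1/5},C2^{-i/2}\}^{5/6}.
\]
For small $\eta$ this is at most $1/4$, and then the series \eqref{frac} converges.
\end{proof}

\subsection{Uniform integrability.}
Put $a_t(s)=\bE|Z_t|_s^s$. We call an exponent $s\in(1,2]$ \emph{stable} at $\gamma$
if $\sup_{k\in\N}a_k(s)<\infty$, and \emph{unstable} otherwise. The map
$\alpha\mapsto|\alpha|_s^s$ is superadditive. Splitting $Z_k$ into cubes and using
Lemma \ref{harn}(b), we get $a_{k+l}(s)\ge c_0a_k(s)a_l(s)$. Consequently,
\begin{equation}\label{closed}
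s\text{ is stable}\quad\Longleftrightarrow\quad a_k(s)\le1/c_0\ \text{ for all }k\in\N .
\end{equation}

\begin{lemma}\label{loc}
Let $s$ be unstable. There are $t_0\in\N$, $\delta\in(0,1)$ and $C$ with the following
property. For $|\alpha|_1\le1$, let
$\sigma=\inf\{k\in t_0\N_0:|Z_k^\alpha|_\infty>\delta\}$. Then
\[
\bE\sum_{k\in t_0\N_0,\,k<\sigma}|Z_k^\alpha|_s^s<\infty,\qquad
\bE\sup_{t\le\sigma}|W_t^\alpha-W_0^\alpha|^s\le C\,\bP(\sigma<\infty).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{harn}(b), we can fix $t_0$ such that $\bE|Z_{t_0}^\nu|_s^s\ge3$ for all
probability measures $\nu$ on a cube. By \eqref{mink}, we can then fix $\delta$ such
that $\bE[(W_{t_0}^\nu)^s;W^\nu_{t_0}>1/\delta]\le1$ for all of them.

Let $\psi(x)=x^s$ on $[0,1]$ and $\psi(x)=1+s(x-1)$ for $x>1$. Put
$\Psi(\alpha)=\sum_z\psi(\alpha(Q_z))$. This functional is superadditive and at most
$2|\alpha|_1$. Our choices give $\bE\Psi(aZ_{t_0}^\nu)\ge2a^s$ for $a\le\delta$.
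Splitting $\alpha$ into cubes, we deduce that
\[
\bE\Psi(Z_{t_0}^\alpha)\ge2\Psi(\alpha)=2|\alpha|_s^s\qquad
\text{whenever }|\alpha|_\infty\le\delta .
\]
Let $x_j=\bE[\Psi(Z^\alpha_{jt_0});jt_0<\sigma]$ and
$y_j=\bE[\Psi(Z^\alpha_{jt_0});jt_0=\sigma]$. The Markov property gives
$x_{j+1}+y_{j+1}\ge2x_j$. Summing,
\[
\sum_{j\le J}x_j\le x_{J+1}+2\bE[W_\sigma^\alpha;\sigma<\infty]\le4 .
\]
This proves the first claim. It also shows that $x_J\to0$, so that
$\sum_jx_j\le2\bE[W^\alpha_\sigma;\sigma<\infty]$.

Let $S=\|\sup_{t\le\sigma}|W^\alpha_t-W_0^\alpha|\|_s$ and $\pi=\bP(\sigma<\infty)$.
Doob's inequality, \eqref{vbe} and \eqref{win1} with $n=t_0$ give
$S^s\le C\sum_jx_j<\infty$. By H\"older's inequality,
$S^s\le C(\pi+S\pi^{1-1/s})$. This forces $S^s\le C\pi$.
\end{proof}

\begin{prop}\label{tail}
Let $\gamma=\gamma_c$. The exponent $p$ is stable. For every stable $s$, we have
$\bP(\sup_tW_t>u)\le Cu^{-s}$ for all $u>0$.
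\end{prop}
\begin{proof}
\step1 Let $\gamma<\gamma_c$, and suppose that some $s<p$ is unstable. Apply Lemma
\ref{loc} to $\alpha=\frac\delta2\delta_0$. Then
$\bP(\sigma<\infty)\le\bP(\sup_tW_t>2)\le1/2$. So
$\sum_{k\in t_0\N}|Z_k|_s^s<\infty$ with positive probability.

However, $W_k\to W>0$. Moreover $Z_k(\{|y|>\sqrt k\log k\})\to0$ almost surely,
because these variables have summable means. By H\"older's inequality, eventually
\[
|Z_k|_s^s\ge cW^s(\sqrt k\log k)^{-d(s-1)}.
\]
This is not summable, since $d(s-1)/2<1$. Thus every $s<p$ is stable at every
$\gamma<\gamma_c$. For fixed $k$, the number $a_k(s)$ is continuous in $\gamma$ and
in $s$. By \eqref{closed}, $p$ is stable at $\gamma_c$.

\step2 Now let $\gamma=\gamma_c$ and let $s$ be stable. Put
$g_n=\bE\max_{1\le k\le n}|Z_k|_\infty^s$, so that $g_n\le n/c_0$. Stop at the first
integer time $k\ge1$ at which a cube has mass above $u$, and keep only that cube.
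Lemma \ref{harn}(b) gives
\[
g_{n+l}\ge c_0u^s\,\bP\Big(\max_{1\le k\le n}|Z_k|_\infty>u\Big)\,g_l .
\]
Since $g$ grows at most linearly, the factor in front of $g_l$ is at most one. Letting
$n\to\infty$,
\begin{equation}\label{p2p}
\bP\Big(\sup_{k\in\N}|Z_k|_\infty>u\Big)\le c_0^{-1}u^{-s}.
\end{equation}

\step3 By \eqref{win1} for a single time step and orthogonality of increments,
$m_n(2)\le1+C\sum_{k<n}a_k(2)$. So Proposition \ref{L2} shows that $2$ is unstable.
Apply Lemma \ref{loc} with the exponent $2$ to $\alpha=\delta_0/u$, where
$u\ge2/\delta$. We get
\[
\bP\Big(\sup_tW_t>u\Big)\le\bP(\sigma<\infty)
+\bP\Big(\sup_{t\le\sigma}|W^\alpha_t-W^\alpha_0|\ge\tfrac12\Big)
\le C\,\bP(\sigma<\infty).
\]
By \eqref{p2p}, this is at most $C(\delta u)^{-s}$.
\end{proof}

Thus $(W_T)$ is uniformly integrable at $\gamma_c$, and there
\begin{equation}\label{mom}
m_\infty(r)\le\frac C{p-r}\qquad(1\le r<p).
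\end{equation}

\subsection{Weak convergence, thick paths and characterization.}
These statements need only uniform integrability, as in \cite{BLM}. We include a short
argument. Let $\mathbb Q$ be the law of $(\dot B+\gamma\phi_\omega,\omega)$ under
$\bP\otimes\P_0$. By the Cameron--Martin formula, $\mathbb Q$ has density $\cE_T$ on
the $\sigma$-algebra generated by $\cF_T$ and $\omega$. Its first marginal therefore
agrees with $W\d\bP$ on every $\cF_T$, and so equals $W\d\bP$. Define
\[
\mu_\gamma(\d\omega)=W\,\mathbb Q(\d\omega\,|\,\dot B).
\]
The characterization is then the uniqueness of disintegration.

For bounded measurable $g$ we have $\bE[\mu_\gamma(g)|\cF_T]=\mu_{\gamma,T}(g)$, so
$\mu_{\gamma,T}(g)\to\mu_\gamma(g)$ almost surely. Using a countable convergence
determining class gives weak convergence. Positivity follows from Lemma
\ref{negmom}. Finally, $H_T$ is a multiple of a Brownian motion under
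$\bP\otimes\P_0$, and $H_T-\gamma TV(0)$ is one under $\mathbb Q$. This gives
thickness and singularity.

\subsection{The rate of convergence.}
In this subsection $\gamma=\gamma_c$, until the last step. Part (a) below is a
quantitative form of an argument of Junk \cite{J1}, also used in \cite{BLM}.

\begin{lemma}\label{aux}
\textup{(a)} There is $c>0$ such that $m_t(p)\le M$ implies $m_t(s)\le4M$ for
$p\le s\le p+c/M$.

\textup{(b)} Let $r\in(1,2]$ and $m_\infty(r)<\infty$. For every $T>0$ there is
$t\le T$ with $a_t(r)\le CT^{1-r}$.
\end{lemma}
\begin{proof}
(a) Let $\tau_u$ be the first time at which $W_\cdot$ equals $u\ge1$. By Doob's
inequality, $\int_1^\infty u^{p-1}\bP(\tau_u\le t)\d u\le CM$. So
$u^p\bP(\tau_u\le t)\le1/4$ for some $u\le\e^{C'M}$. The strong Markov property and
\eqref{mink} give
\[
m_t(s)\le u^{s-p}M+u^s\bP(\tau_u\le t)m_t(s).
\]
For $c$ small we have $u^{s-p}\le2$, and the claim follows.

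(b) Since $V\ge0$ and $V(0)>0$,
\[
\langle W\rangle_T=\gamma^2\int_0^T\!\!\iint V(x-y)Z_t(\d x)Z_t(\d y)\,\d t
\ge c\int_0^T|Z_t|_2^2\,\d t .
\]
The Jensen and Burkholder--Davis--Gundy inequalities give
$T^{-1}\int_0^T\bE|Z_t|_2^r\d t\le CT^{-r/2}$. Choose $t$ at which the integrand obeys
this bound. Then apply H\"older's inequality to
$|Z_t|_r\le W_t^{1-\vartheta}|Z_t|_2^\vartheta$, where $\vartheta=2(1-1/r)$.
\end{proof}

\begin{proof}[\bf Proof of \eqref{rate}]
Fix $r$ and $\beta$, and choose $s_0\in(p,2)$ with $\beta s_0<1$. The conditional
expectation of $W$ given the noise after time $n$ is
\[
\overline W_n=\int G_n(x)W(n,x)\,\d x .
\]
It has the law of $W^{G_n}$. By reverse martingale convergence and the zero-one law,
$\Delta(n)=\|\overline W_n-1\|_r$ decreases to zero.

\step1 We show that
\begin{equation}\label{key1}
m_n(p)\,\Delta(n)^{s_0}\le C\qquad(n\in\N).
\end{equation}
If $s_0$ is stable, then $m_n(p)$ is bounded by Proposition \ref{tail}, and there is
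nothing to prove. Otherwise apply Lemma \ref{loc} with $s=s_0$ and $\alpha=G_n$, and
put $\pi=\bP(\sigma<\infty)$. The Markov property and \eqref{mink} give
\[
\Delta(n)\le\|W_\sigma^\alpha-1\|_{s_0}+C\|W_\sigma^\alpha\1_{\sigma<\infty}\|_{s_0}
\le C\pi^{1/s_0}.
\]
Let $1<r'<p$. Keeping one cube at time $\sigma$ and using Lemma \ref{harn}(b), we get
\begin{equation}\label{low1}
\|\overline W_n\|_{r'}^{r'}\ge c_0\delta^2\pi\,m_\infty(r').
\end{equation}

Next, average $W$ over the noise in the time interval $[n,3n]$. The result is
$\int(Z_n\star G_{2n})(y)W(3n,y)\d y$. Since
$G_n(x)G_{2n}(y-x)\ge2^{-d}G_{n/2}(x)G_n(y)$, it is at least
\[
2^{-d}\int G_{n/2}(x)U_n(0,x)\d x\ \int G_n(y)W(3n,y)\d y .
\]
The two integrals are independent, and the second has the law of $\overline W_n$.
Because $G_n=G_{n/2}\star G_{n/2}$ and $U_n$ is stationary, $W_n$ is an average of
copies of the first. Hence $\|W\|_{r'}\ge2^{-d}\|W_n\|_{r'}\|\overline W_n\|_{r'}$.
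Insert \eqref{low1} and cancel the finite number $m_\infty(r')$. This gives
$m_n(r')\pi\le C$, uniformly in $r'$. Letting $r'\uparrow p$ proves \eqref{key1}.

\step2 We show that
\begin{equation}\label{key2}
m_n(p)\le M\quad\Longrightarrow\quad\Delta(n)-\Delta(2n)\le CM^2n^{-c/M}.
\end{equation}
Note that $M\ge1$. Let $\eta=c'/M$, and define $s,r'$ by $1/s=1/p-\eta$ and
$1/r'=1/p+\eta/d$. For small $c'$ we have $r\le r'<s\le2$. Moreover $m_n(s)\le4M$ by
Lemma \ref{aux}(a), and $\|W\|_{r'}\le CM$ by \eqref{mom}.

Let $\chi(x)=n^{-d/2}\e^{-|x|/\sqrt n}$. For a deterministic $v\ge0$ and $j\le n$,
Jensen's inequality gives
$\langle Z_j^{\delta_x},v\rangle^s\le(W_j^{\delta_x})^{s-1}\langle Z_j^{\delta_x},v^s\rangle$.
By translation invariance,
\[
\int\chi(x)^s\,\bE\langle Z_j^{\delta_x},v\rangle^s\d x
\le\bE\Big[W_j^{s-1}\int\e^{2|y|/\sqrt n}Z_j(\d y)\Big]\int\chi^sv^s
\le CM\int\chi^sv^s .
\]
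For the last inequality, bound $\e^{2|y|/\sqrt n}$ by the sum of
$\e^{\lambda\cdot y}$ over $\lambda\in\{\pm2/\sqrt n\}^d$. By \eqref{shear},
$\int\e^{\lambda\cdot y}Z_j(\d y)$ has the law of $\e^{|\lambda|^2j/2}W_j$, so
H\"older's inequality applies.

Now condition on $v=W(2n,\cdot)$, and use \eqref{win} with $\alpha=G_n$ and exponent
$s$ for the noise in $[n,2n]$. Since $G_{n+k+1}\le C\chi$ for $k\le n$,
\[
\bE\big[|\overline W_n-\overline W_{2n}|^s\,\big|\,v\big]\le CMn\int\chi^sv^s
\le CMn\Big(\sum_z\chi(z)^{r'}\esssup_{Q_z}v^{r'}\Big)^{s/r'}.
\]
Raise this to the power $r'/s$ and take expectations. Lemma \ref{harn}(a) gives
\[
\|\overline W_n-\overline W_{2n}\|_{r'}
\le CM^2n^{\frac1s-\frac d2(1-\frac1{r'})}=CM^2n^{-\eta/2},
\]
where we used $\frac d2(1-\frac1p)=\frac1p$. This proves \eqref{key2}.

\step3 Suppose that $\Delta(2^k)>k^{-\beta}$. Let $k'>k$ be the first index with
$\Delta(2^{k'})\le k^{-\beta}/2$. For $k\le j<k'$, \eqref{key1} gives
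$m_{2^j}(p)\le M:=Ck^{\beta s_0}$. Summing \eqref{key2} over these $j$,
\[
\tfrac12k^{-\beta}\le CM^2\sum_{j\ge k}2^{-cj/M}\le CM^32^{-ck/M}.
\]
Since $\beta s_0<1$, this is false for large $k$. Therefore
$\Delta(n)\le C(\log n)^{-\beta}$ for $n\ge2$.

\step4 Let $\ell\in\N$. Apply \eqref{win} with $n=\ell$, conditionally on
$v=W(\ell,\cdot)$, so that $v_k=W(k,\cdot)$. The variable
$\langle\alpha\star G_\ell,v\rangle$ is an $\alpha$-mixture of translates of
$\overline W_\ell$. Hence
\[
\big\|W^\alpha-|\alpha|_1\big\|_r\le C\ell^{1/r}|\alpha|_r+|\alpha|_1\Delta(\ell).
\]
Take $\alpha=Z_t$, with $t\le T$ from Lemma \ref{aux}(b), and
$\ell=\lceil T^{(r-1)/2}\rceil$. The Markov property gives
\[
\|W-W_T\|_r\le2\|W-W_t\|_r\le C(\ell T^{1-r})^{1/r}+C\Delta(\ell)\le C(\log T)^{-\beta}.
\]
The bracket of $\mu_{\gamma,t}(A)$ has derivative
$\gamma^2\E_0^{\otimes2}[\cE_t(\omega)\cE_t(\omega')V(\omega_t-\omega_t');A\times A]$,
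which is largest for $A=\Omega$. The Burkholder--Davis--Gundy and Doob inequalities
now give \eqref{rate} at $\gamma_c$.

Finally let $\rho=\gamma/\gamma_c<1$ and let $\dot B'$ be an independent noise. The
Mehler operator $\mathsf T_\rho F=\bE[F(\rho\dot B+\sqrt{1-\rho^2}\dot B')|\dot B]$
satisfies
\begin{equation}\label{mehler}
\mathsf T_\rho\,\mu_{\gamma_c,T}(A)=\mu_{\gamma,T}(A),\qquad
\mathsf T_\rho\,\mu_{\gamma_c}(A)=\mu_\gamma(A).
\end{equation}
It is a contraction of $L^r$, so \eqref{rate} holds for all $\gamma\le\gamma_c$. This
completes the proof of Theorem \ref{thm1}.
\end{proof}

\section{Volume decay and H\"older exponents.}\label{s4}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Since $0<W<\infty$, we may replace $\widehat\mu_\gamma$ by $\mu_\gamma$. It suffices
to bound the centered ball from below and all balls from above. Fix $\delta>0$ and
$q>1$, and put $T=\lceil\delta\eps^{-2}\rceil$. Constants written $C_q$ do not depend
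on $\delta$.

\step1 With $a=c_w\sqrt\delta/3$, let
\begin{gather*}
B'=\Big\{\sup_{t\le T}\frac{|\omega_t|}{w(t)}<\eps\Big\},\qquad
A=B'\cap\{|\omega_T|\le a\sqrt T\},\\
D=\{|\omega_s|\le a(T+s)/\sqrt T\text{ for all }s\ge0\}.
\end{gather*}
If $\omega\in A$ and $\omega_{T+\cdot}-\omega_T\in D$, then
$|\omega_t|\le\frac23\eps w(t)$ for $t\ge T$, so $\omega\in B_\eps$. By scaling,
$\P_0(D)$ is a positive number depending only on $a$. Symmetric convex sets are
positively correlated under a centered Gaussian measure \cite{R}, so
$\P_0(A)\ge c_\delta\P_0(B')$. Also $\P_0(B')\ge\P_0(B_\eps)\ge\P_0(A)\P_0(D)$. Hence
\begin{equation}\label{same}
\log\P_0(A),\quad\log\P_0(B'),\quad\log\P_0(B_\eps)\qquad
\text{differ by }O(1)\text{ as }\eps\downarrow0 .
\end{equation}

\step2 Let $\Xi_T(\omega)=\cE_T(\omega)\,\mu_\gamma(D)\circ\theta_{T,\omega_T}$. The
Markov property and H\"older's inequality give
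\[
\mu_\gamma(B_\eps)\ge\E_0[\Xi_T;A]\ge\P_0(A)^{1+1/q}\,\E_0[\Xi_T^{-q}]^{-1/q}.
\]
By independence and Lemma \ref{negmom},
$\bE\E_0[\Xi_T^{-q}]\le C(\delta,q)\e^{q(q+1)\gamma^2V(0)T/2}$. Apply the
Borel--Cantelli lemma along the integers $T$. Almost surely, for all small $\eps$,
\begin{equation}\label{vlow}
\log\mu_\gamma(B_\eps)\ge(1+1/q)\log\P_0(A)-C_qT .
\end{equation}

\step3 By Lemma \ref{harn}(a), the sum
$\sum_{T\in\N}\sum_zT^{-2}(1+|z|)^{-d-1}\esssup_{Q_z}W(T,\cdot)$ has finite mean. So
there is a finite random $\Gamma$ with $W(T,x)\le\Gamma T^2(1+|x|)^{d+1}$ for all
$T\in\N$ and almost all $x$.

On $\sigma(\omega_t:t\le T)$, the measure $\mu_\gamma$ has density
$\cE_TW(T,\omega_T)$ with respect to $\P_0$. Anderson's inequality gives
$\P_0(\eta+B')\le\P_0(B')$. Hence, simultaneously for all $\eta$,
\[
\mu_\gamma(\eta+B_\eps)\le\Gamma T^2\,\P_0(B')^{1-1/q}\,
\E_0\big[\cE_T^q(1+|\omega_T|)^{q(d+1)}\big]^{1/q}.
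\]
The last expectation has $\bP$-mean at most $\e^{C_qT}$. By the Borel--Cantelli lemma
again, almost surely, for all small $\eps$,
\begin{equation}\label{vup}
\sup_\eta\log\mu_\gamma(\eta+B_\eps)\le(1-1/q)\log\P_0(B')+C_qT .
\end{equation}

Formula \eqref{li} for the weight $c_w(1\vee t)$ shows that
$|\log\P_0(B_\eps)|\le C\eps^{-2}$. By \eqref{same}, the right sides of \eqref{vlow}
and \eqref{vup} are therefore within $(C/q+C_q\delta+o(1))\eps^{-2}$ of
$\log\P_0(B_\eps)$. Let $\delta\downarrow0$ and then $q\to\infty$, along sequences.
\end{proof}

\section{Moments: Proof of Theorem \ref{thm3}.}\label{s5}

\subsection{Finite and infinite moments.}
The tail bound at $\gamma_c$ is Proposition \ref{tail}, and negative moments are
finite by Lemma \ref{negmom}. By Nelson's hypercontractivity theorem,
$\mathsf T_\rho$ maps $L^r$ into $L^{1+(r-1)/\rho^2}$. Together with \eqref{mom} and
\eqref{mehler}, this gives the stated positive moments.

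Suppose that $m_\infty(p)<\infty$ at $\gamma_c$. We show that uniform integrability
would then persist above $\gamma_c$; for the lattice, compare \cite{J2}. By Lemma
\ref{aux}(a), $m_\infty(s)<\infty$ for some $s\in(p,2]$. Put $\kappa=d(s-1)/2>1$.
Condition at a time $t$ and use \eqref{win1}. For $\gamma\le\gamma_c+1$ and
$n,\ell\in\N$, this gives
\[
\|W_n\|_s\le\|W_{t+n}\|_s\le\|W_t\|_s
+C\big(\ell a_t(s)+\ell^{1-\kappa}m_t(s)\big)^{1/s}\|W_n\|_s .
\]
At $\gamma_c$, choose $\ell$ large and then $t$ by Lemma \ref{aux}(b), so that the
coefficient of $\|W_n\|_s$ on the right is less than $1/2$. By continuity it remains
so for some $\gamma>\gamma_c$. For this $\gamma$ the martingale is bounded in $L^s$,
which contradicts the definition of $\gamma_c$.

\subsection{The variational constant.}
Let $g_0(s)=(1+s)^{2/5}-1$ and let $\xi$ be a standard Gaussian vector in $\R^d$. Note
that
\begin{equation}\label{g0}
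\int_0^\infty\dot g_0^2<\infty,\qquad\int_S^\infty g_0^{-d}\le CS^{-1/5}\quad(S\ge1).
\end{equation}
For a probability measure $\rho$ on $\R^d$, the quantity $\|\phi\star\rho\|_{L^2}^2$ is
at most $V(0)$, and it does not increase when $\rho$ is convolved with another
probability measure. It is at most $Ca^{-d}$ when $\rho$ is the law of $a\xi$.

\begin{lemma}\label{lemD}
We have $0<\fD<\infty$, and for every $q>0$,
\begin{equation}\label{scale}
\inf_\nu\Big\{qK(\nu)+\frac{q^2\gamma^2}2R(\nu)\Big\}=\gamma\fD\,q^{3/2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{g0}, the law of $\xi g_0$ has finite $K$ and $R$. For any $\nu$ we have
$\int|f(s)|^2\nu(\d f)\le2sK(\nu)$. Since $V(x)\ge V(0)-C|x|^2$, it follows that
$\|\phi\star\nu_s\|_{L^2}^2\ge V(0)/2$ for $s\le c/K(\nu)$. Thus $KR\ge c$. Finally,
replacing $f$ by $f(a\,\cdot)$ turns $(K,R)$ into $(aK,R/a)$. Optimizing over $a$ gives
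\eqref{scale}.
\end{proof}

\subsection{The lower bound.}

\begin{prop}\label{lower}
Let $\gamma>0$ and $0<T_*<\infty$, or let $\gamma\le\gamma_c$ and $T_*=\infty$. Then
\[
\liminf_{q\to\infty}q^{-3/2}\log\bE[W_{T_*}^{-q}]\ge\gamma\fD .
\]
\end{prop}
\begin{proof}
Fix $S\ge1$ and $\delta>0$, and let $T=S/\sqrt q$. For large $q$ we have $T\le T_*$,
and then $\bE[W_{T_*}^{-q}]\ge\bE[W_T^{-q}]$ by Jensen's inequality.

\step1 Let $h\in L^2([0,T]\times\R^d)$. The Cameron--Martin formula and two
applications of Jensen's inequality give
\begin{align*}
\log\bE[W_T^{-q}]&\ge-q\,\bE\log W_T(\dot B-h)-\tfrac12\|h\|_{L^2}^2\\
&\ge-q\log\E_0\big[\e^{-\gamma\langle h,\phi_\omega\rangle}\big]-\tfrac12\|h\|_{L^2}^2 .
\end{align*}
The last expression is smooth and concave in $h$, and it tends to $-\infty$ as
$\|h\|_{L^2}\to\infty$. So it has a maximizer $h$. Let $\mathsf Q$ be the probability
measure proportional to $\e^{-\gamma\langle h,\phi_\omega\rangle}\P_0(\d\omega)$, with
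time marginals $\mathsf Q_s$. The first order condition reads
$h(s,\cdot)=q\gamma\,\phi\star\mathsf Q_s$. Hence the relative entropy of $\mathsf Q$
satisfies
\[
q\operatorname{Ent}(\mathsf Q|\P_0)
=-\|h\|_{L^2}^2-q\log\E_0\big[\e^{-\gamma\langle h,\phi_\omega\rangle}\big],
\]
and we arrive at
\begin{equation}\label{dual}
\log\bE[W_T^{-q}]\ge q\operatorname{Ent}(\mathsf Q|\P_0)
+\frac{q^2\gamma^2}2\int_0^T\|\phi\star\mathsf Q_s\|_{L^2}^2\,\d s .
\end{equation}

\step2 The density of $\mathsf Q$ is bounded above and below. By martingale
representation and Girsanov's theorem, under $\mathsf Q$ the path $\omega$ is the sum
of a Brownian motion and an absolutely continuous process $f$. The process $f$ is
constant after time $T$, and its law $\nu$ satisfies
$K(\nu)=\operatorname{Ent}(\mathsf Q|\P_0)$. Since $V$ is Lipschitz,
\[
\|\phi\star\nu_s\|_{L^2}^2\le\|\phi\star\mathsf Q_s\|_{L^2}^2+C\sqrt s .
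\]
Let $\nu'$ be the law of $f+\delta\xi g_0(\sqrt q\,\cdot)$, with $\xi$ independent of
$f$. By \eqref{g0},
\[
K(\nu')\le K(\nu)+C\delta^2\sqrt q,\qquad
R(\nu')\le\int_0^T\|\phi\star\nu_s\|_{L^2}^2\d s+\frac{C\delta^{-d}S^{-1/5}}{\sqrt q}.
\]
Use $\nu'$ in \eqref{scale} and compare with \eqref{dual}. This yields
\[
\gamma\fD q^{3/2}\le\log\bE[W_T^{-q}]+C(\delta^2+\delta^{-d}S^{-1/5})q^{3/2}
+CS^{3/2}q^{5/4}.
\]
Let $q\to\infty$, then $S\to\infty$, then $\delta\to0$.
\end{proof}

\subsection{The upper bound.}
Let $\gamma\in(0,\gamma_c]$ and $I=[-\frac12,\frac12]^d$. The main point is that a
modest spreading of the starting point makes the entire future negligible on the
scale $q^{3/2}$.

\begin{prop}\label{fan}
There is $a=a(q)=o(q^{1/4})$ such that, as $q\to\infty$,
\[
\log\bE\exp\Big(-q\int_I\log W(0,av)\,\d v\Big)\le o(q^{3/2}).
\]
\end{prop}
\begin{proof}
Since $d\ge3$, we can fix $r$ with $\frac d{d-1}<r<p$. Then
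$\beta=\frac d2(1-\frac1r)$ lies in $(\frac12,\frac1p)$. Fix
$b\in(\frac1{4\beta},\frac12)$ and let $J=\lceil b\log_2q\rceil$. Set
\[
T_0=0,\qquad T_j=\exp(2^j)\quad(1\le j\le J),\qquad T_{J+1}=\infty .
\]

\step1 We construct the tubes. Let
\[
g(s)=3J\Big(\frac{2^J(\e+s)}{\log(\e+s)}\Big)^{1/2}\quad\text{for }s\le T_J,
\qquad g(s)=g(T_J)\quad\text{for }s>T_J,
\]
and put $a=g(0)$. Since $b<1/2$,
\begin{equation}\label{cost}
a^2+\int_0^\infty\dot g^2\le CJ^32^J=o(\sqrt q).
\end{equation}
Let $A=\{|\omega_s|\le J\sqrt{\e+s}\text{ for all }s\le T_J\}$. A union bound over
dyadic time intervals gives $\P_0(A^c)\le C2^J\e^{-cJ^2}$. For $v\in I$ define
\[
A_v=A\cap\Big\{v\cdot\int_0^\infty\dot g\,\d\omega\le0\Big\},\qquad
Y_T^v=\E_0[\cE_T(\omega+vg);A_v].
\]
By symmetry, $\P_0(A_v)\ge1/3$ for large $q$. By \eqref{shear}, the process
$(Y_T^v)_T$ has the law of $(\mu_{\gamma,T}(A_v))_T$. The Cameron--Martin formula for
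the shift $v(g-a)$, together with \eqref{cost}, gives
$W(0,av)\ge\e^{-o(\sqrt q)}Y_\infty^v$, uniformly in $v$. So it suffices to prove that
\begin{equation}\label{goal}
\log\bE\,\e^{-qF}\le o(q^{3/2}),\qquad\text{where }F=\int_I\log Y_\infty^v\,\d v .
\end{equation}

By Lemma \ref{negmom}, each negative moment of $Y_T^v$ is bounded uniformly in
$v,T,q$. In particular $\bE F\ge-C$. The finite-dimensional approximations
\eqref{approx} of $Y_T^v$ inherit these bounds, and their means are at most one.
Their logarithms therefore converge in $L^1(\bP\otimes\d v)$, first as $n\to\infty$
and then as $T\to\infty$. Hence $F$ is convex.

\step2 We bound the fluctuations of $F$. For $0\le j\le J$, put
$D_j^v=\log Y^v_{T_{j+1}}-\log Y^v_{T_j}$. Use
$|\log x-\log y|\le|x-y|(x^{-1}+y^{-1})$, H\"older's inequality, and \eqref{rate} with
an exponent in $(r,p)$. This gives
\begin{equation}\label{incr}
\|D_j^v\|_r\le C2^{-j\beta}.
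\end{equation}
Let $j<J$. As $\phi$ has compact support, for large $q$ the variable $D_j^v$ depends
only on the noise in the tube
\[
\big\{(s,y):\ s\le T_{j+1},\ |y-vg(s)|<\tfrac32J\sqrt{\e+s}\big\}.
\]
Since $\log(\e+T_{j+1})\le2^{j+2}$, the tubes of $v$ and $v'$ are disjoint when
$|v-v'|\ge2\cdot2^{-(J-j)/2}$.

Divide $I$ into $N^d$ equal boxes, where $N=\lceil2^{(J-j)/2}\rceil$. Sort the boxes
into $5^d$ classes according to their indices modulo $5$. Within a class, the
integrals of $D_j^v$ over different boxes are independent. So \eqref{vbe} and
\eqref{incr} give
\[
\Big\|\int_I(D_j^v-\bE D_j^v)\,\d v\Big\|_r\le CN^{-d(1-1/r)}2^{-j\beta}
\le C2^{-J\beta}.
\]
For $j=J$ the final bound follows directly from \eqref{incr}. The number $Y_0^v$ is
deterministic. Summing over $j$ and using $b\beta>1/4$, we obtain
\[
\bE|F-\bE F|\le\sigma:=CJ2^{-J\beta}=o(q^{-1/4}).
\]

\step3 By Markov's inequality, $\bP(|F-\bE F|\ge4\sigma)\le\frac14<\Phi(-\frac12)$.
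Lemma \ref{ehr} then gives
\[
\bP(F<\bE F-4\sigma-8\sigma x)\le\Phi(-x)\qquad(x>0).
\]
Integrating this bound,
$\log\bE\,\e^{-qF}\le-q\bE F+C(1+q\sigma+q^2\sigma^2)\le o(q^{3/2})$. This is
\eqref{goal}.
\end{proof}

\begin{proof}[\bf Proof of \eqref{neg} and \eqref{left}]
\step1 Let $f$ be a path of finite energy with $f(0)=0$. In
$W=\E_0[\cE_1W(1,\omega_1)]$, shift $\omega$ by $f$ and apply Jensen's inequality.
Almost surely,
\begin{equation}\label{jensen}
\log W\ge-\frac12\int_0^1|\dot f|^2-\frac{\gamma^2V(0)}2+\gamma\E_0[H_1(\omega+f)]
+\E_0\big[\log W(1,\omega_1+f(1))\big].
\end{equation}
Fix $\nu$ with finite $K$ and $R$, and take $a$ from Proposition \ref{fan}. Average
\eqref{jensen} over $f(s)=f_1(s)+avs$, where $f_1$ has law $\nu$ and $v$ is
independent and uniform on $I$. Let $\rho$ be the law of $\omega_1+f_1(1)$. Since $v$
is centered, we get
\[
\log W\ge-K(\nu)-Ca^2-C+\gamma\mathcal N+\int\rho(\d x)\int_I\log W(1,x+av)\,\d v .
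\]
Here $\mathcal N$ is the integral of $\dot B$ against $\1_{s\le1}\,\phi\star\rho_s$,
where $\rho_s$ is the law of $\omega_s+f_1(s)+avs$. So $\mathcal N$ is a centered
Gaussian variable with variance at most $R(\nu)$. It is $\cF_1$-measurable, and hence
independent of the last term. Apply Jensen's inequality for $\rho$, stationarity and
Proposition \ref{fan}. This gives
\[
\log\bE[W^{-q}]\le qK(\nu)+\frac{q^2\gamma^2}2R(\nu)+o(q^{3/2}),
\]
with an error that does not depend on $\nu$. By \eqref{scale} and Proposition
\ref{lower}, \eqref{neg} follows.

For finite $T$ and any $\gamma$, the same use of Jensen's inequality on $[0,T]$, with
$a=0$, gives $\log\bE[W_T^{-q}]\le\gamma\fD q^{3/2}+q\gamma^2V(0)T/2$. This is the
upper bound needed in Remark \ref{remfinite}.

\step2 Let $X=(-\log W)_+$. We have $W^{-q}\le\e^{qX}\le1+W^{-q}$ for $q>0$, and
$\bP(X=0)>0$. So \eqref{neg} implies that, for every real $\lambda$,
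\[
\lim_{t\to\infty}t^{-3}\log\bE\,\e^{\lambda t^2X}=\gamma\fD\,\lambda_+^{3/2}.
\]
The limit is finite and differentiable on $\R$. By the G\"artner--Ellis theorem, $X/t$
satisfies a large deviation principle with speed $t^3$. Its rate function is
\[
\sup_\lambda\big(\lambda x-\gamma\fD\lambda_+^{3/2}\big)=\frac{4x^3}{27\gamma^2\fD^2},
\qquad x\ge0 .
\]
Applying this principle to the interval $(1,\infty)$ proves \eqref{left}.
\end{proof}

\end{document}
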